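\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sll}{\widehat{\mathfrak{sl}}_n}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\mm}{\mathbf m}
\newcommand{\ee}{\mathbf e}
\newcommand{\vv}{\mathbf v}
\newcommand{\xx}{\mathbf x}
\newcommand{\yy}{\mathbf y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\tz}{\tilde\zeta}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Hilb}{Hilb}
\numberwithin{equation}{section}
\newtheorem{df}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

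\title{Level-0 decomposition of the $q$-deformed Fock spaces\\ at every value of the parameter $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The level-1 Fock space of $U_q(\sll)$ carries a level-0 action and a family of commuting Hamiltonians, both depending on a parameter $p$. We decompose it into jointly indecomposable summands for every $p\in\C^\times$, and find exactly when it is completely reducible. Where the Hamiltonians cease to be diagonalizable, we determine the irreducible submodules and quotients and the size of the largest Jordan block on each summand.
\end{abstract}

\section{Introduction}

The $q$-deformed spin Calogero--Sutherland model has a level-0 symmetry under $U_q'(\sll)$ \cite{BG}. Takemura and Uglov \cite{TU} carried the model over to the Fock space $F_M$ of \cite{KMS}. Their action $U_0$ and their Hamiltonians $g_l$ are defined for $q$ not a root of unity and for any $p\in\C^\times$. Assuming $p\notin q^{2\mathbb Q_{\ge0}}$, they proved that
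\begin{equation}\label{TU}
F_M\cong\bigoplus_{\mm}W^{\mm},
\end{equation}
where the $W^\mm$ are irreducible tensor products of fundamental modules.

The action $U_0$ was later extended to the quantum toroidal algebra \cite{VV2,STU}. For generic parameters Nagao \cite{Na} identified the resulting module with the K-theory of quiver varieties. It is a basic example in the theory of modules with simple spectrum \cite{FJMM,FM}, where the parameters are generic as well. At $p=1$ Takemura \cite{T} decomposed a quotient of $F_M$, namely the irreducible level-1 module. At other special values the polynomial representation has been analysed over the whole double affine Hecke algebra \cite{Ka,En}, but we know of no description of $F_M$ under $U_0$.

Here we remove the assumption on $p$. Call $p$ \emph{resonant} if $p^a=q^{2b}$ for some integers $a\ge1$ and $0\le b\le na$. We show that $F_M$ is completely reducible under $U_0$ if and only if $p$ is not resonant, and that (\ref{TU}) is then its irreducible decomposition. At the \emph{boundary} resonances $b=0$ and $b=na$, (\ref{TU}) still holds and its summands are indecomposable (Proposition \ref{p:outside} and Corollary \ref{c:final}).

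Most of the work concerns the \emph{interior} resonances $0<b<na$, where the Macdonald polynomials behind (\ref{TU}) acquire poles and different $W^\mm$ are glued together. Let $\cU$ be the algebra generated by $U_0$ and the $g_l$. We prove that $F_M$ has a unique decomposition into indecomposable $\cU$-modules, and describe it by an explicit equivalence relation on partitions (Proposition \ref{p:blocks}). The socle and the head of each summand are isomorphic and multiplicity free, and consist of explicit tensor products of fundamental modules (Proposition \ref{p:socle}). The Hamiltonians have Jordan blocks of unbounded size, and we compute the maximal size on each summand (Proposition \ref{p:jordan}). If the Hamiltonians are forgotten, a summand may split further under $U_0$ alone. We give an example, but do not determine this finer splitting in general.

These results rest on the fact that each generalized eigenspace of the Gelfand--Tsetlin algebra is the regular representation of the cohomology ring of a graded Hilbert scheme. Nakajima's theory \cite{Nk} suggests this, but the isomorphism of \cite{Na} is constructed over a field of rational functions, so we argue directly in the wedge product. Our tool is an algebraic form of the decomposition of the diagonal of Ellingsrud--Str{\o}mme \cite{ES} and King--Walter \cite{KW}; see also \cite{Ev}. Regular representations on generalized eigenspaces appeared earlier in the work of Sergeev and Veselov on Jack--Laurent functions \cite{SV}.

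Sec.~2 fixes the notation. In sec.~3 we compute matrix elements in the Gelfand--Tsetlin base. Sec.~4 treats all $p$ except the interior resonances, which occupy secs.~5 and 6. The facts on Drinfel'd generators that we quote are stated in the Appendix.

\section{Preliminaries}

Throughout, $n\ge2$, $M\in\Z$, $p\in\C^\times$, and $q\in\C^\times$ is not a root of unity. The first two subsections recall material from \cite{TU}.

\subsection{Non-symmetric Macdonald polynomials}

The affine Hecke algebra acts on $P=\C[z_1^{\pm1},\dots,z_N^{\pm1}]$ by
\[
T_i=\frac{q^{-1}z_i-qz_{i+1}}{z_i-z_{i+1}}(K_{i,i+1}-1)+q,\qquad
y_i=q^{1-N}T_i^{-1}\cdots T_{N-1}^{-1}\,\omega\,T_1\cdots T_{i-1},
\]
where $K_{i,i+1}$ exchanges $z_i,z_{i+1}$ and $\omega f=f(pz_N,z_1,\dots,z_{N-1})$. For generic $p$ there is a joint eigenbase $\Phi^\alpha$, $\alpha\in\Z^N$, of the $y_i$, with eigenvalues
\begin{equation}\label{eig}
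y_i(\alpha)=p^{\alpha_i}q^{-2j},\qquad j=\#\{i':\alpha_{i'}<\alpha_i\}+\#\{i'>i:\alpha_{i'}=\alpha_i\}.
\end{equation}
If $\alpha_i=\alpha_{i+1}$, then $T_i\Phi^\alpha=q\Phi^\alpha$. Otherwise
\begin{equation}\label{Tact}
T_i\Phi^\alpha=\frac{(q-q^{-1})\,y_{i+1}(\alpha)}{y_{i+1}(\alpha)-y_i(\alpha)}\,\Phi^\alpha+B\,\Phi^{(i,i+1)\alpha},
\end{equation}
with $B\ne0$, and $B=q^{-1}$ if $\alpha_i<\alpha_{i+1}$. The operator $\Pi=z_N\omega$ of Knop and Sahi \cite{Kn,Sa} satisfies
\begin{equation}\label{Pi}
\Pi T_{i+1}=T_i\Pi,\quad \Pi^2T_1=T_{N-1}\Pi^2,\quad
\Pi\Phi^\alpha=p^{\alpha_1}\Phi^{(\alpha_2,\dots,\alpha_N,\alpha_1+1)}.
\end{equation}
Every $\Phi^\alpha$ is obtained from $1$ by $\Pi^{\pm1}$ and by (\ref{Tact}) with $\alpha_i<\alpha_{i+1}$. Hence its poles lie at $p^k=q^{2l}$ with $k,l\ge1$.

\subsection{The wedge product and the Fock space}

Let $V=\C^n$ have the base $v_1,\dots,v_n$. Define $S$ on $V\otimes V$ by $S(v_\ep\otimes v_\ep)=-q^{-1}v_\ep\otimes v_\ep$ and, for $\ep<\ep'$,
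\[
S(v_{\ep'}\otimes v_\ep)=-v_\ep\otimes v_{\ep'},\qquad
S(v_\ep\otimes v_{\ep'})=(q-q^{-1})v_\ep\otimes v_{\ep'}-v_{\ep'}\otimes v_\ep .
\]
The wedge product $\wedge^NV(z)$ is the quotient of $P\otimes V^{\otimes N}$ by $\sum_i\mathrm{Im}(T_i-S_{i,i+1})$, with quotient map $\Lambda$. The action $U_0$ is given by $K_\ep=K^\ep_1\cdots K^\ep_N$ and
\[
E_\ep=\sum_i y_i^{-\delta_{0,\ep}}E_i^{\ep,\ep+1}K^\ep_{i+1}\cdots K^\ep_N,\qquad
F_\ep=\sum_i y_i^{\delta_{0,\ep}}(K^\ep_1\cdots K^\ep_{i-1})^{-1}E_i^{\ep+1,\ep}.
\]
Here $0\le\ep<n$, the $E_i^{\ep,\ep'}$ are matrix units in the $i$-th factor with indices read modulo $n$, and $K_i^\ep=q^{E_i^{\ep,\ep}-E_i^{\ep+1,\ep+1}}$. The same construction with $N=j$, applied to the one-dimensional module $T_i=q$, $y_i=x^{-1}q^{2i-2}$ in place of $P$, gives the module $V[x,j]$. It is fundamental for $1\le j<n$ and trivial for $j=n$.

Put $u_{\ep-nm}=z^mv_\ep$. The wedges $u_{M+\la_0}\wedge u_{M-1+\la_1}\wedge\cdots$, for non-increasing $\la=(\la_0,\dots,\la_{N-1})\in\Z^N$, form a base. Such a wedge is also written $w(\mm,\ee)=\Lambda(z^\mm\otimes \vv_\ee)$. The Fock space $F_M$ has the analogous semi-infinite base labelled by partitions. It is graded by $\sum_i(m_i^0-m_i)$, where $\mm^0$ corresponds to $\la=\emptyset$.

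By \cite[sec.~4]{TU}, for any $p$ and any large $N\equiv M \bmod n$, a homogeneous component of $F_M$ is the submodule of $\wedge^NV(z)$ spanned by the partitions of that degree. On it $g_l$ ($l\ne0$) acts as $\sum_iy_i^l$ minus its vacuum eigenvalue. We always consider finitely many degrees at a time and use this identification.

For generic $p$ the following is proved in \cite[secs.~3, 5]{TU}. The vector $\phi(\mm,\ee)=\Lambda(\Phi^\mm\otimes\vv_\ee)$ equals $w(\mm,\ee)$ plus wedges whose $\mm$ is lower in the dominance order. For fixed $\mm$ these vectors are a base of the submodule $\cF^\mm=\Lambda(\Phi^\mm\otimes V^{\otimes N})$. In this base the $g_l$ are scalar, and $U_0$ has the same matrices as in the standard base of
\begin{equation}\label{Wm}
W^\mm=\bigotimes_{k\ge1} V[p^{-m_{r_k}}q^{2r_k-2},\,r_k-r_{k-1}],
\end{equation}
where $r_0=0$ and $m_1=\dots=m_{r_1}<m_{r_1+1}=\dots=m_{r_2}<\cdots$. The module $W^\mm$ itself is defined for every $p$.

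\subsection{Partitions and resonances}

A \emph{site} is a point $s=(i,j)\in\Z^2$, in column $i$ and row $j$. Put $\xx=(1,0)$, $\yy=(0,1)$ and $s^+=s+\xx+\yy$. Define the \emph{colour} $\ep(s)\in\{1,\dots,n\}$, the integer $m(s)$ and the number $\zeta(s)$ by
\[
M+i-j=\ep(s)-n\,m(s),\qquad \zeta(s)=p^{m(s)}q^{-2j}.
\]
The \emph{particles} of $\la$ are the $N$ sites $(\la_j,j)$. Their values $m(s)$ form the sequence $\mm(\la)$. A partition is identified with its set of boxes $\{(i,j):0\le i<\la_j\}$. Knowing $\mm(\la)$ is the same as knowing the boxes of colour $n$, and their number is the degree.

The pairs $(a,b)\in\Z^2$ with $p^a=q^{2b}$ form a group. If it is zero, put $\delta=0$. Otherwise let $(a,b)$ be its generator with $a\ge1$, and put $c=na-b$ and $\delta=(-c,b)$.

\begin{df}
The value $p$ is an interior resonance if $\delta\ne0$ and $b,c>0$, and a boundary resonance if $\delta\neq0$ and $bc=0$. Otherwise it is non-resonant.
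\end{df}

Elements of $G=\Z^2/\Z\delta$ are called \emph{classes}. Two sites have the same colour and the same $\zeta$ exactly when they lie in one class. The value of a finitely supported function on a class $g$ means its sum over $g$, and $1_g$ denotes the delta function on $G$.

Let $\pi_\la$ be the indicator function of the particles. For a partition $\la$ let $h_\la$ be that of its boxes, and put
\begin{equation}\label{gamma}
\ga_\la(s)=\delta_{s,0}-h_\la(s)+h_\la(s-\xx)+h_\la(s-\yy)-h_\la(s-\xx-\yy).
\end{equation}
Thus $\ga_\la$ is $1$ at the addable boxes, $-1$ at the sites $s^+$ with $s$ removable, and $0$ elsewhere. We have
\begin{equation}\label{pi}
\begin{gathered}
\pi_\la(s)=\pi_\emptyset(s)-h_\la(s)+h_\la(s-\xx),\\
\pi_\la(s)-\pi_\la(s-\yy)=\ga_\la(s)-\delta_{s,(0,N)}.
\end{gathered}
\end{equation}
The site $(0,N)$ has colour $n$. As a function on $G$, $h=h_\la$ is called the \emph{Hilbert function} of $\la$. It determines $\ga_\la$ on $G$, which we then denote by $\ga_h$.

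\section{The Gelfand--Tsetlin base of the finite wedge product}

The base below is that of Nagao \cite{Na}, who found its matrix elements for $n\ge3$; the Yangian case is in \cite{U}. We derive what we need for all $n\ge2$.

\subsection{The base}

A composition $\nu=(\nu_1,\dots,\nu_n)$ of $N$ cuts $\{1,\dots,N\}$ into $n$ consecutive intervals. Let $\mathfrak S_\nu$ be the Young subgroup, and $e_\nu$ the idempotent of its Hecke algebra on which the $T_i$ act by $-q^{-1}$. Put $\vv_\nu=v_1^{\otimes\nu_1}\otimes\dots\otimes v_n^{\otimes\nu_n}$. The weight space $\nu$ of $V^{\otimes N}$ is induced from the line $\C\vv_\nu$. Hence $f\mapsto\Lambda(f\otimes\vv_\nu)$ identifies $e_\nu P$ with the weight space $\nu$ of $\wedge^NV(z)$.

For $l\in\Z$ let $Q_{\ep,l}$ act on $e_\nu P$ as the sum of $y_i^l$ over the $\ep$-th interval. These operators generate the commutative \emph{Gelfand--Tsetlin algebra} $\cQ$. By the Appendix, $\cU$ is generated by $\cQ$ and the $E_\ep,F_\ep$ with $1\le\ep<n$.

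Let $\cO=\C[[t]]$ and $\cK=\C((t))$, and let $\ord$ be the $t$-adic order. On $L=\wedge^NV(z)\otimes\cO$ we use the parameter $pe^t$ in place of $p$. Then $L/tL$ is the module under study, while the generic results apply to $L\otimes\cK$. Put $\tz(s)=\zeta(s)e^{tm(s)}$. For distinct sites of equal colour, $\tz(s)-\tz(s')$ has order $1$ if they lie in one class, and order $0$ otherwise.

\begin{prop}\label{p:base}
The space $L\otimes\cK$ has a base $\Psi_\la$, labelled by non-increasing $\la\in\Z^N$, such that $Q_{\ep,l}$ acts on $\Psi_\la$ by the sum of $\tz(s)^l$ over the particles of colour $\ep$. The $\Psi_\la$ with $\mm(\la)=\mm$ span $\cF^\mm$.
\end{prop}

\begin{proof}
For an $\mathfrak S_\nu$-orbit $O\subset\Z^N$ let $P_O$ be the span of the $\Phi^\alpha$, $\alpha\in O$. By (\ref{Tact}), any one of them generates $P_O$ over the Hecke algebra of $\mathfrak S_\nu$. If an interval contains equal entries, some generator satisfies $T_i\Phi^\alpha=q\Phi^\alpha$, and $e_\nu P_O=0$. Otherwise $P_O$ is the regular module and $e_\nu P_O$ is a line.

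In the latter case the numbers $\ep-n\alpha_i$, with $i$ in the $\ep$-th interval, are the indices of a basic wedge $\la$. We write $O=O_\la$ and let $\Psi_\la$ span the line. The number $j$ in (\ref{eig}) is the row of the corresponding particle, which gives the eigenvalues. Finally $\Psi_\la\in\cF^{\mm(\la)}$ by (\ref{Tact}).
\end{proof}

Two vectors $\Psi_\la$ have the same eigenvalues modulo $t$ exactly when their $\pi_\la$ agree on $G$. Group the $\Psi_\la$ accordingly. By the Chinese remainder theorem, the projections onto the spans of these groups preserve $L$. We call them the \emph{spectral projections}.

\subsection{Adding and removing boxes}

\begin{prop}\label{p:EF}
For $1\le\ep\le n$ and $r\ge1$ there are operators $\sF=\sF_\ep^{(r)}$ and $\sE=\sE_\ep^{(r)}$ on $L$ with the following properties.
\begin{enumerate}
\item[(i)] The matrix elements $\sF_{\mu\la}$ and $\sE_{\la\mu}$ in the base $\Psi$ vanish unless $\mu$ arises from $\la$ by moving $r$ particles of colour $\ep$ by $\xx$.
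\item[(ii)] Let $\la\subset\mu$ be partitions differing by $r$ boxes of one class $g$ of colour $\ep$, and let $(0,N)\notin g\cup g^+$. Then
\begin{equation}\label{ordEF}
\ord(\sE_{\la\mu}\sF_{\mu\la})=r\bigl(\ga_\la(g^+)-\ga_\la(g)+r\bigr).
\end{equation}
\item[(iii)] For $r=1$ and $\ep<n$ they agree with $F_\ep$ and $E_\ep$ up to a non-zero complex factor on each weight space.
\end{enumerate}
\end{prop}

\begin{proof}
First let $\ep<n$, and let $\nu'$ arise from $\nu$ by moving $r$ units from $\nu_\ep$ to $\nu_{\ep+1}$. Define $\sF=e_{\nu'}:e_\nu P\to e_{\nu'}P$ and $\sE=e_\nu:e_{\nu'}P\to e_\nu P$, and let them be zero where the target composition does not exist. For $r=1$, reordering the tensors with $S$ gives $F_\ep=[\nu_\ep]_q\sF$ and $E_\ep=[\nu'_{\ep+1}]_q\sE$. This is (iii).

Let $\pr$ be the projection onto $P_O$, where $O=O_\la\cap O_\mu$. Then
\[
\sF_{\mu\la}\Psi_\mu=e_{\nu'}\pr\Psi_\la,\qquad \sE_{\la\mu}\Psi_\la=e_\nu\pr\Psi_\mu .
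\]
The set $O$ is empty unless $\la,\mu$ are related as in (i), and then it is one orbit of $\mathfrak S_\nu\cap\mathfrak S_{\nu'}$. Let $e$ be the idempotent of this subgroup. Since $e_\nu=ee_\nu e$, the operator $\pr e_\nu\pr$ is a multiple of the rank one idempotent $e\pr$, and so is $\pr e_{\nu'}\pr$. Therefore
\[
\sE_{\la\mu}\sF_{\mu\la}=\mathrm{tr}(e_\nu\pr e_{\nu'}\pr)=\mathrm{tr}(\pr e_\nu)\,\mathrm{tr}(\pr e_{\nu'}).
\]

Put $f(x,x')=(x'-q^2x)/(x'-x)$. By (\ref{Tact}), the idempotent $(q-T_i)/(q+q^{-1})$ has diagonal entries $f(y_i,y_{i+1})/(1+q^2)$. The preceding argument, applied to the subgroup generated by $(i,i+1)$, shows that the diagonal entries of $e_\nu$ at $\alpha$ and $(i,i+1)\alpha$ have the ratio $f(y_i,y_{i+1}):f(y_{i+1},y_i)$. So on $O_\la$ they are proportional to $\prod f(y_i,y_j)$, taken over $i<j$ in a common interval. They sum to $1$. We use the identity \cite[III (1.4)]{Ma}
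\[
\sum_{\sigma\in\mathfrak S_k}\prod_{i<j}f(x_{\sigma(i)},x_{\sigma(j)})=\prod_{i=1}^k\frac{1-q^{2i}}{1-q^2}
\]
first to normalize them and then to sum over $O$. Since $\tz(s^+)=q^{-2}\tz(s)$, we find that $\sE_{\la\mu}\sF_{\mu\la}$ is a non-zero complex multiple of
\begin{equation}\label{prod}
\prod_s\ \prod_{s'}\frac{\tz(s')-\tz(s^+)}{\tz(s')-\tz(s)}\ \prod_{s''}\frac{\tz(s'')-\tz(s-\yy)}{\tz(s'')-\tz(s+\xx)} .
\end{equation}
Here $s$ runs over the particles of $\la$ that move, and $s'$, $s''$ over the remaining particles of colours $\ep$, $\ep+1$.

For $\ep=n$ we use a rotation, as in \cite{VV1}. By (\ref{Pi}), the maps $\Pi^{-\nu_n}:e_\nu P\to e_{(\nu_n,\nu_1,\dots,\nu_{n-1})}P$ form an automorphism $\rho$ of $L$ that sends $\Psi_\la$ to a multiple of $\Psi_{\la+(1,\dots,1)}$. Put $\sF_n^{(r)}=\rho^{-1}\sF_1^{(r)}\rho$, and likewise for $\sE$. The product (\ref{prod}) is unchanged when all sites are shifted by $\xx$. So (i) and (\ref{prod}) hold for $\ep=n$ too.

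In the situation of (ii), no factor in (\ref{prod}) vanishes, and the remaining particles are counted on $G$ by $\pi'=\pi_\la-r1_g$. The order of (\ref{prod}) is $r\bigl(\pi'(g^+)-\pi'(g)+\pi'(g-\yy)-\pi'(g+\xx)\bigr)$. Now apply (\ref{pi}).
\end{proof}

\section{Decomposition of the Fock space away from the interior resonances}

\begin{prop}\label{p:outside}
Suppose that $p$ is not an interior resonance. Then $F_M\cong\bigoplus_\mm W^\mm$, and the $g_l$ are scalar on each summand. Under $U_0$ the summands are irreducible if $p$ is non-resonant, and indecomposable if $p$ is a boundary resonance.
\end{prop}

\begin{proof}
We first show that $\phi(\mm,\ee)\in L$. If $p$ is a root of unity, that is $b=0$, then $\Phi^\mm$ has no pole at $p$. In the other cases $\pi_\la$, as a function on $G$, determines $\la$. This is clear if $\delta=0$. Otherwise $c/b\le0$, so the function $i+cj/b$, which is constant on classes, is non-increasing along the particles $(\la_j,j)$, and its multiset of values gives $\la$. Thus the projection onto $\cF^\mm$ is a sum of spectral projections. It maps $w(\mm,\ee)$ to $\phi(\mm,\ee)$, which therefore lies in $L$.

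By unitriangularity the $\phi(\mm,\ee)$ reduce modulo $t$ to a base of $F_M$. This gives the decomposition.

For fixed $\mm$ the functions $\pi_\la$ on $G$ are distinct also when $b=0$, since they record the colour of the particle in each row. So we may normalize the $\Psi_\la$ to be a base of $L\cap\cF^\mm$, and $\cQ$ has simple spectrum on $W^\mm$. Submodules of $W^\mm$ under $U_0$ and under $\cU$ coincide, and they are spanned by some of the $\Psi_\la$.

Let $\mu=\la\cup\{s\}$, where $s$ has colour less than $n$ and class $g$. By (\ref{ordEF}),
\begin{equation}\label{ord1}
\ord(\sE_{\la\mu}\sF_{\mu\la})=\ga_\la(g^+)-\ga_\mu(g).
\end{equation}
Exactly one partition with the given $\mm$ has no removable box of colour less than $n$. So such steps connect all partitions with this $\mm$.

If $p$ is non-resonant, then $\delta$ is zero or has two non-zero coordinates of equal sign. The boundary of a diagram then meets each class at most once. Hence $\ga_\la(g)=1$ and $\ga_\mu(g^+)=-1$, so both terms in (\ref{ord1}) vanish. Both matrix elements are units, and $W^\mm$ is irreducible.

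If $b=0$, each class lies in a row, so $\ga_\la(g^+)\le1$. Given $\mu$, let $s$ be its removable box of colour less than $n$ with the smallest row. Then $\ga_\mu(g)\ge0$, because a removable box $s'$ with $s'^+\in g$ would have the same colour and a smaller row. So (\ref{ord1}) is at most $1$, and one of the two matrix elements is a unit. These steps still connect all partitions with the given $\mm$, so $W^\mm$ is indecomposable. For $c=0$ use columns instead of rows.
\end{proof}

\section{Generalized eigenspaces at an interior resonance}

In this section and in subsections 6.1--6.3 we assume $b,c>0$. The \emph{height} $bi+cj$ of a site depends only on its class. We take $N$ so large that $(0,N)$ and $(-1,N-1)$ are higher than $s^+$ for every box $s$ under consideration.

Let $\cP_h$ be the set of partitions with Hilbert function $h$. Put
\[
L_h=L\cap\bigoplus_{\la\in\cP_h}\cK\Psi_\la,\qquad F_M[h]=L_h/tL_h,\qquad d(h)=\sum_{g\in G}\ga_h(g)h(g).
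\]
Since $\xx$ has infinite order in $G$, (\ref{pi}) shows that $h_\la$ and $\pi_\la$ determine each other on $G$. So $F_M=\bigoplus_hF_M[h]$ is the decomposition into generalized eigenspaces of $\cQ$. Expanding with (\ref{gamma}) gives, for $g$ of non-negative height,
\begin{equation}\label{dstep}
d(h+r1_g)=d(h)+r\bigl(\ga_h(g)+\ga_h(g^+)-r\bigr).
\end{equation}

Let $\cA_h\subset\cO^{\cP_h}$ be the image of $\cQ\otimes\cO$. Grade $R=\C[X,Y]$ by $G$, with $X,Y$ in degrees $\xx,\yy$. Let $\Hilb_h$ be the variety of homogeneous ideals $I$ with $\dim(R/I)_g=h(g)$ for all $g$.

\subsection{The $\cQ$-module $F_M[h]$}

\begin{prop}\label{p:cyclic}
There are $\eta=\sum\eta_\la\Psi_\la\in L_h$ and $\xi\in L_h^*=\mathrm{Hom}_\cO(L_h,\cO)$, with values $\xi_\la=\xi(\Psi_\la)$, such that
\begin{equation}\label{xieta}
\ord(\xi_\la\eta_\la)=-d(h)\quad(\la\in\cP_h),\qquad L_h=\cA_h\eta,\qquad L_h^*=\xi\cA_h .
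\end{equation}
The ring $\cA_h/t\cA_h$ is local and isomorphic to $H^*(\Hilb_h,\C)$. Thus $F_M[h]$ and its dual are regular representations of this ring.
\end{prop}

The proof uses three lemmas. For a site $s=(i,j)$ put $\tau(s)=jt$.

\begin{lemma}\label{l:gen}
The $\cO$-algebra $\cA_h$ is generated by the functions $\la\mapsto\sum_{s\in\la\cap g}\tau(s)^l$, where $g\in G$ and $l\ge0$. It is local, and it contains the functions $\la\mapsto\sum_{s\in g}\ga_\la(s)\tau(s)^l$.
\end{lemma}

\begin{proof}
Only finitely many sites are involved, so all subalgebras are $t$-adically closed. On a class, $\tz$ is a unit constant times $e^{a\tau/b}$, so $\tz$ and $\tau$ generate the same algebra there. Different classes of one colour have different $\tz$ modulo $t$. Hence a function $f$ is a Laurent polynomial in $\tz$ on each colour if and only if it is a polynomial in $\tau$ on each class.

The algebra $\cA_h$ is generated by the sums of such $f$ over the particles. By (\ref{pi}), such a sum is a constant plus $\sum_{s\in\la}(f(s+\xx)-f(s))$, so it is a combination of the stated generators. Conversely, taking $f=\tau^l$ on $\bigcup_{i\ge1}(g+i\xx)$ and $f=0$ elsewhere produces each of them. The generators are constant modulo $t$, so $\cA_h$ is local. The last assertion follows from (\ref{gamma}).
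\end{proof}

Let $Z$ be a finite set and $\cA\subset\cO^Z$ a subalgebra. A \emph{diagonal of order $d$} is an element $\Delta\in\cA\otimes\cA$ with $\Delta(z,z')=0$ for $z\neq z'$ and $\ord\Delta(z,z)=d$ for all $z$.

\begin{lemma}\label{l:diag}
Suppose that $\cA$ has a diagonal of order $d$. Let $L'\subset\cK^Z$ be an $\cA$-stable lattice, $\eta\in L'$ and $\xi\in L'^*$. Then $\ord(\xi_z\eta_z)\ge-d$ for all $z$. If equality always holds, then $L'=\cA\eta$ and $L'^*=\xi\cA$.
\end{lemma}

\begin{proof}
Write $\Delta=\sum f_i\otimes f_i'$. The operator $D(v)=\sum\xi(f_i'v)f_i\eta$ preserves $L'$ and is diagonal with entries $\Delta(z,z)\xi_z\eta_z$. So these entries lie in $\cO$. If they are units, $D$ is an automorphism of $L'$. Then $L'=DL'\subset\cA\eta$ and $L'^*=L'^*D\subset\xi\cA$.
\end{proof}

For $h'=h+1_g$ let $Z(h,g)$ be the set of pairs $z=(\la,\mu)\in\cP_h\times\cP_{h'}$ with $\mu=\la\cup\{s\}$ for a box $s$. When $Z=Z(h,g)$ is non-empty, let $\cA_Z$ be the image of $\cA_h\otimes\cA_{h'}$ in $\cO^Z$. By Lemma \ref{l:gen} it is generated over either factor by the function $\tau(z)=\tau(s)$. Put $d_Z=d(h)+\ga_h(g)-1$.

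\begin{lemma}\label{l:exist}
The algebras $\cA_h$ and $\cA_Z$ have diagonals of orders $d(h)$ and $d_Z$.
\end{lemma}

\begin{proof}
For partitions $\la,\mu$ and $k\in\Z$ put
\[
\chi_k(\la,\mu)=\sum_{s\in\Z^2}\ga_\la(s)\,h_\mu(s+k\delta).
\]
These are weight multiplicities of the Ext bundle of \cite{CO}, but we argue directly. Let $A_0,\dots,A_e$ be the addable boxes of $\la$ in order of increasing row. The sites where $\ga_\la=-1$ are $B_1,\dots,B_e$, where $B_i$ has the column of $A_{i-1}$ and the row of $A_i$.

If $B_i+k\delta\in\mu$, then $A_{i-1}+k\delta\in\mu$ when $k\ge0$, and $A_i+k\delta\in\mu$ when $k\le0$. Hence $\chi_k\ge0$. If $\mu\subset\la$, then $\chi_0=0$. Otherwise take the least $i$ with $A_i\in\mu$. Then $i=0$ or $B_i\notin\mu$, so $\chi_0>0$.

For $\la,\la'\in\cP_h$ take the multiset containing $kbt$ with multiplicity $\chi_k(\la,\la')$. It has $d(h)$ elements, and it contains $0$ exactly when $\la\ne\la'$. Its power sums are
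\[
\sum_{g\in G}\ \sum_{s,s'\in g}\ga_\la(s)\,h_{\la'}(s')\,(\tau(s')-\tau(s))^l,
\]
which lie in $\cA_h\otimes\cA_h$ by Lemma \ref{l:gen}. By Newton's identities so does the product of its elements. This product is the required diagonal.

For $z=(\la,\la\cup\{s\})$ and $z'=(\la',\la'\cup\{s'\})$ use the multiplicities
\[
\chi_k(\la,\la'\cup\{s'\})-\delta_{s+k\delta,\,s'} .
\]
When $s+k\delta=s'$ this number equals $\chi_k(\la,\la')$, so all of them are non-negative. They sum to $d_Z$. Since $\la'\cup\{s'\}\not\subset\la$, the one for $k=0$ vanishes exactly when $s=s'$ and $\la=\la'$. The correction subtracts $(\tau(z')-\tau(z))^l$ from the power sums, so they lie in $\cA_Z\otimes\cA_Z$. We conclude as before.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:cyclic}]
We construct $\eta,\xi$ of the stated orders by induction on the number of boxes. For $h=0$ take dual generators. Given $h'\ne0$, let $g$ be a class of maximal height in its support, and put $r=h'(g)$ and $h=h'-r1_g$. In any $\mu\in\cP_{h'}$ the boxes of class $g$ are removable, and $\la=\mu\setminus g$ is the only element of $\cP_h$ contained in $\mu$.

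Compose $\sF^{(r)}_{\ep(g)}$ and $\sE^{(r)}_{\ep(g)}$ with spectral projections to get maps $\sF:L_h\to L_{h'}$ and $\sE:L_{h'}\to L_h$. The second produces only partitions, because $(-1,N-1)\notin g$. Take $\sF\eta$ and $\xi\sE$ as the vectors for $h'$. Then $\xi_\mu\eta_\mu=\xi_\la\eta_\la\sE_{\la\mu}\sF_{\mu\la}$. As $h$ vanishes at $g$, $g+\xx$, $g+\yy$ and $g^+$, we have $\ga_h(g^+)=0$. So (\ref{ordEF}) and (\ref{dstep}) give $\ord(\xi_\mu\eta_\mu)=-d(h')$. Lemmas \ref{l:diag} and \ref{l:exist} now give (\ref{xieta}).

The variety $\Hilb_h$ is open and closed in the fixed locus of $\mathrm{Hom}(G,\C^\times)$ in a Hilbert scheme of points of the plane, so it is smooth. It is projective because $b,c>0$. Scaling $Y$ gives a $\C^\times$-action whose fixed points are the monomial ideals $I_\la$, $\la\in\cP_h$. Such an ideal has the resolution
\begin{equation}\label{HB}
0\to\bigoplus_{i=1}^eR(-B_i)\to\bigoplus_{i=0}^eR(-A_i)\to I_\la\to0 .
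\end{equation}
The space $\mathrm{Ext}^1(I_\la,R/I_\la)_0=\mathrm{Ext}^2(R/I_\la,R/I_\la)_0$ is dual to $(R/I_\la)_{-\xx-\yy}=0$. So the tangent space $\mathrm{Hom}(I_\la,R/I_\la)_0$ has dimension $d(h)$, and $\Hilb_h$ has pure dimension $d(h)$.

By localization, $H^*_{\C^\times}(\Hilb_h)\otimes_{\C[t]}\cO$ is a lattice in $\cK^{\cP_h}$ whose reduction modulo $t$ is $H^*(\Hilb_h)$. It contains $\cA_h$, since the generators in Lemma \ref{l:gen} are the classes $l!\,\mathrm{ch}_l(\mathcal V_g)$, where $\mathcal V_g$ has fibre $(R/I)_g$. Apply Lemma \ref{l:diag} to the class $1$ and to integration, whose coefficients are inverse Euler classes of order $-d(h)$. It shows that the lattice equals $\cA_h$.
\end{proof}

\subsection{Adjacent eigenspaces}

We say that $h$ \emph{occurs} in a subquotient of $F_M$ if the corresponding generalized eigenspace of that subquotient is non-zero.

\begin{prop}\label{p:adj}
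Let $g$ have colour $\ep<n$, let $h'=h+1_g$, and suppose that $Z=Z(h,g)$ is non-empty.
\begin{enumerate}
\item[(i)] For $(\la,\mu)\in Z$, both $\xi_\mu\sF_{\mu\la}\eta_\la$ and $\xi_\la\sE_{\la\mu}\eta_\mu$ have order $-d_Z$. The component $F_M[h]\to F_M[h']$ of $F_\ep$ is non-zero.
\item[(ii)] If $\ga_h(g)>0$ and $h$ occurs in a $\cU$-submodule or quotient of $F_M$, then so does $h'$. If $\ga_{h'}(g^+)<0$, the same holds with $h$ and $h'$ interchanged.
\end{enumerate}
\end{prop}

Either inequality in (ii) itself forces $Z\neq\emptyset$, since it provides an addable or a removable box.

\begin{proof}
(i) Denote the two functions on $Z$ by $\varphi$ and $\varphi'$. Summation against either is an $\cO$-valued functional on $\cA_Z$. For instance, $\sum_Z f(\la)f'(\mu)\varphi=\xi(f'\sF f\eta)$ for $f\in\cA_h$ and $f'\in\cA_{h'}$. Lemma \ref{l:diag}, for the lattice $\cA_Z$ and the vector $1$, shows that both have order at least $-d_Z$. By (\ref{ordEF}), (\ref{dstep}) and (\ref{xieta}),
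\[
\ord(\varphi\varphi')=-d(h)-d(h')+\ga_h(g^+)-\ga_h(g)+1=-2d_Z .
\]
So equality holds, and each of $\varphi,\varphi'$ generates $\cA_Z^*$ over $\cA_Z$. In particular some $\xi(f'\sF f\eta)$ is a unit.

(ii) Let $\ga_h(g)>0$. For $\la\in\cP_h$, the rational function $\prod_{s\in g}(x-\tau(s))^{-\ga_\la(s)}$ has simple poles, one for each $z=(\la,\mu)\in Z$. Let $\theta(z)$ be the residues. Expand at $x=\infty$ and use Lemma \ref{l:gen}. This shows that $\la\mapsto\sum_\mu\theta(z)\tau(z)^l$ lies in $\cA_h$ for every $l\ge0$, and equals $1$ for $l=\ga_h(g)-1$.

Since $\cA_Z=\cA_h[\tau]$, the function $\theta(z)\xi_\la\eta_\la$ belongs to $\cA_Z^*=\cA_Z\varphi'$. Multiply it by $\tau^{\ga_h(g)-1}/\xi_\la$ and sum over $\mu$. We obtain $f\in\cA_Z$ with
\[
\eta_\la=\sum_\mu f(\la,\mu)\,\sE_{\la\mu}\eta_\mu\qquad(\la\in\cP_h).
\]
By (\ref{xieta}), $F_M[h]\subset\cU F_M[h']$, which is the claim for quotients. Using $\varphi$ in place of $\varphi'$ gives $F_M[h]^*\subset F_M[h']^*\cU$, which is the claim for submodules.

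If $\ga_{h'}(g^+)<0$, fix $\mu$ instead of $\la$ and repeat the argument with $\prod_{s\in g}(x-\tau(s))^{\ga_\mu(s^+)}$.
\end{proof}

\section{Decomposition of the Fock space at an interior resonance}

\subsection{Indecomposable summands}

\begin{df}
A block is an equivalence class of partitions for the relation generated by: $\la\sim\mu$ if $\la$ and $\mu$ have the same Hilbert function, or the same boxes of colour $n$. For a block $C$ put $F_M[C]=\bigoplus_{\cP_h\subset C}F_M[h]$.
\end{df}

The degree is constant on a block, so blocks are finite.

\begin{prop}\label{p:blocks}
The $F_M[C]$ are indecomposable $\cU$-modules, and $F_M=\bigoplus_CF_M[C]$ is the only decomposition of $F_M$ into indecomposable $\cU$-submodules. The module $F_M[C]$ has the same composition factors as $\bigoplus_{\mm\in\mm(C)}W^\mm$.
\end{prop}

\begin{proof}
The lattice $\bigoplus_{\cP_h\subset C}L_h$ is the intersection of $L$ with $\bigoplus_{\mm\in\mm(C)}\cF^\mm$, so it is invariant. The $\phi(\mm,\ee)$ span another invariant lattice in the same space. The two reductions modulo $t$ have equal traces, and hence the same composition factors.

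An idempotent $\cU$-endomorphism of $F_M$ commutes with $\cQ$. By Proposition \ref{p:cyclic} it acts on each $F_M[h]$ by an idempotent of a local ring, that is by $0$ or $1$. By Proposition \ref{p:adj}(i), this value is the same for $h_\la$ and $h_\mu$ whenever $\la,\mu$ differ by a box of colour less than $n$. So it is constant on each block. This proves indecomposability and uniqueness.
\end{proof}

\subsection{Irreducible submodules and quotients}

Call a Hilbert function $h$ \emph{dominant} if $\ga_h(g)\ge0$ for all classes $g$ of colour less than $n$. Two such classes $g,g'$ are \emph{linked} if
\begin{equation}\label{link}
g'=g+(i,j),\qquad 1\le i\le n-\ep(g),\quad 1\le j\le\ep(g).
\end{equation}
Call $h$ \emph{unlinked} if it is dominant and there is no linked pair with $\ga_h(g),\ga_h(g')>0$. For dominant $h$ put
\[
W_h=\bigotimes_{g:\ \ep(g)<n}V\bigl[q^{2\ep(g)-2}\zeta(g)^{-1},\,\ep(g)\bigr]^{\otimes\ga_h(g)} .
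\]
By the Appendix, $W_h$ is irreducible when $h$ is unlinked. We let the $g_l$ act on $W_h$ by their eigenvalues on $F_M[h]$.

\begin{prop}\label{p:socle}
The socle and the head of the $\cU$-module $F_M[C]$ are both isomorphic to $\bigoplus W_h$, summed over the unlinked $h$ with $\cP_h\subset C$. These $W_h$ are pairwise non-isomorphic.
\end{prop}

We need two lemmas.

\begin{lemma}\label{l:occurs}
Some unlinked $h$ occurs in every non-zero submodule or quotient of $F_M[C]$.
\end{lemma}

\begin{proof}
An occurring $h$ with the fewest boxes is dominant, by the second half of Proposition \ref{p:adj}(ii). Take an occurring dominant $h$ with the most boxes, and suppose that it has a linked pair (\ref{link}).

Add to $h$, one at a time and row by row, the classes $g+s$ with $s\in[0,i)\times[0,j)$. They all have colour less than $n$. Equivalent distinct sites differ by at least $n$ in the difference of their coordinates, so the sites of the rectangle are inequivalent to one another and to all other sites $s^+$ arising from it. At each stage $\ga$ is the sum of $\ga_h-1_g$ and the translate by $g$ of $\ga_\kappa$, where $\kappa$ is the partition already added. It is therefore positive at the next class. By Proposition \ref{p:adj}(ii) every stage occurs.

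At the end $\ga$ equals $\ga_h-1_g-1_{g'}+1_{g+i\xx}+1_{g+j\yy}$. So the last stage is dominant, contrary to the choice of $h$.
\end{proof}

\begin{lemma}\label{l:rigid}
Let $h$ be unlinked and $h+D$ dominant, where $D\ge0$ vanishes on colour $n$. Then $D=0$.
\end{lemma}

\begin{proof}
Put $D'(g)=D(g)-D(g-\xx)-D(g-\yy)+D(g-\xx-\yy)$. Dominance of $h+D$ says that $\ga_h\ge D'$ on colours less than $n$. Suppose that $g$ has minimal height in the support of $D$, and let $\ep$ be its colour. Then $D'(g)=D(g)>0$. The sum of $D'(g')$ over the rectangle (\ref{link}) telescopes to
\[
D(g+(n-\ep,\ep))-D(g+(n-\ep,0))-D(g+(0,\ep))+D(g).
\]
The two middle classes have colour $n$, so the sum is positive. This yields a linked pair for $h$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:socle}]
Since $L_h^*=\xi\cA_h$, the vector $\sigma_\la=\Psi_\la/\xi_\la$ lies in $L_h$ for $\la\in\cP_h$. For the same reason, an eigenvector of $\cQ$ in $F_M[h]$ that is killed by $\xi$ is zero. So these eigenvectors form a single line, spanned by the common reduction $\sigma_h$ of the $\sigma_\la$. Any submodule in which $h$ occurs contains $\sigma_h$.

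Let $h$ be dominant, $\mu\in\cP_h$ and $\ep<n$. Then
\[
\sE_\ep^{(1)}\sigma_\mu=\sum_\la\frac{\xi_\la\sE_{\la\mu}\eta_\mu}{\xi_\mu\eta_\mu}\,\sigma_\la .
\]
If the box $\mu\setminus\la$ has class $g$, then by Proposition \ref{p:adj}(i) and (\ref{dstep}) the coefficient has order $\ga_h(g^+)+1\ge1$. Hence $E_\ep\sigma_h=0$. By the Appendix, $\sigma_h$ is a highest $\ell$-weight vector with the same eigenvalues as that of $W_h$. In particular, only functions $h+D$, with $D\ge0$ vanishing on colour $n$, occur in $\cU\sigma_h$.

Now let $h$ be unlinked. By Lemmas \ref{l:occurs} and \ref{l:rigid}, every non-zero submodule of $\cU\sigma_h$ contains $\sigma_h$. So $\cU\sigma_h$ is irreducible, and isomorphic to $W_h$. By Lemma \ref{l:occurs} every irreducible submodule has this form. The module determines $h$, as the smallest function that occurs in it. This settles the socle.

Propositions \ref{p:cyclic} and \ref{p:adj} are symmetric under transposition, which exchanges $\xi$ with $\eta$ and $\sE$ with $\sF$. So the same argument applies to the right module $F_M[C]^*$. It shows that the head of $F_M[C]$ has one irreducible summand for each unlinked $h$, and that $h$ is the smallest function occurring in that summand. The summand is therefore $W_h$.
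\end{proof}

\subsection{Jordan blocks of the Hamiltonians}

\begin{prop}\label{p:jordan}
Let $d_C$ be the maximum of $d(h)$ over the dominant $h$ with $\cP_h\subset C$. On $F_M[C]$, no polynomial in the $g_l$ has a Jordan block larger than $d_C+1$, and some linear combination of the $g_l$ has one of this size. The numbers $d_C$ are unbounded.
\end{prop}

\begin{proof}
A polynomial in the $g_l$ is an endomorphism of the indecomposable module $F_M[C]$, so it is a scalar plus a nilpotent $J$. By Proposition \ref{p:cyclic}, $J^{d(h)+1}$ kills $F_M[h]$. Thus no dominant $h$ occurs in the image of $J^{d_C+1}$, and this image is zero by Lemma \ref{l:occurs}.

The eigenvalue of $g_l$ on $\Psi_\la$ is $((pe^t)^{-l}-1)\sum\tz(s)^l$, summed over the boxes of colour $n$. The first factor is a unit. As in Lemma \ref{l:gen}, it follows that a linear combination of $1$ and the $g_l$ acts on $F_M[h]$ as $\vartheta=\sum_{\ep(g)=n}c_1(\mathcal V_g)$. This class is the pull-back of an ample class under the map $I\mapsto(I_g)_{\ep(g)=n}$ to a product of Grassmannians. To get $\vartheta^{d(h)}\neq0$ for dominant $h\ne0$, it suffices to show that this map is injective on a non-empty open set.

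Replace the matrix in (\ref{HB}) by a general homogeneous one. Its maximal minors still vanish only at the origin, so by the Hilbert--Burch theorem they generate an ideal $I\in\Hilb_h$. The socle of $R/I$ in degree $g$ is $\mathrm{Tor}_2(R/I,\C)_{g^+}$, the kernel of the constant block of the matrix in degree $g^+$. For $\ep(g)<n$ this kernel is zero, because $\ga_h(g^+)\ge0$.

So on a non-empty open set the socle of $R/I$ lies in colour $n$. If two such ideals $I,I'$ agree in colour $n$, then $(I+I')/I$ misses the socle, and hence $I=I'$. This proves the injectivity.

Finally, a rectangle $\la$ whose removable box has colour $n$ has a dominant Hilbert function. It satisfies $\chi_k(\la,\la)\ge1$ whenever $k\ge1$, its width is at least $kc$ and it has more than $kb$ rows. So $d(h_\la)=\sum_k\chi_k(\la,\la)$ is unbounded.
\end{proof}

\subsection{Complete reducibility and examples}

\begin{cor}\label{c:final}
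Let $p\in\C^\times$ be arbitrary. The space $F_M$ is completely reducible under $U_0$ if and only if $p$ is non-resonant. The Hamiltonians are all diagonalizable if and only if $p$ is not an interior resonance.
\end{cor}

\begin{proof}
By Propositions \ref{p:outside} and \ref{p:jordan}, it remains to disprove complete reducibility at a resonance. We first find a reducible $W^\mm$.

If $b<na$, let two values $m$ and $m+na$ occur once each in $\mm$, with $nb$ entries between them. This is possible since $nb\le n(na-1)$. If $b=na$, let $m$ and $m+a$ occur $n-1$ times each, and every value between them $n$ times. In both cases (\ref{Wm}) has factors $V[x,j]$ and $V[xq^{\pm2},j]$ with $1\le j<n$, so it is reducible by the Appendix. At a boundary resonance it is also an indecomposable summand, and we are done.

At an interior resonance, the irreducible module $X$ with the highest $\ell$-weight of this $W^\mm$ is a composition factor of some $F_M[C]$. It is not a tensor product of fundamental modules, since the highest $\ell$-weight would determine the factors. If $\mathrm{Hom}_{U_0}(X,F_M[C])$ were non-zero, the $g_l$ would have a common eigenvector in it. Its image would be an irreducible $\cU$-submodule isomorphic to $X$, contrary to Proposition \ref{p:socle}.
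\end{proof}

\noindent\textbf{Examples.} Let $n=2$ and $M=0$.

(1) At $p=q^2$, the nine partitions of degree $2$ form one block. The generic summands, of dimensions $4,1,4$, are glued into one indecomposable module with trivial socle and head. Here $d_C=2$, attained on $\Hilb_h=\mathbb P^2$.

(2) At $p=-q^2$, the sets $\{(5),(6),(5,1),(6,1)\}$ and its transpose are two different blocks with the same eigenvalues of all $g_l$. So a joint generalized eigenspace of the Hamiltonians can be decomposable.

(3) At $p=-q^2$, the set $\{(4,4),(2,2,2,2)\}$ is a block on which $U_0$ acts trivially, while $d_C=1$. So Proposition \ref{p:blocks} is false with $U_0$ in place of $\cU$.

\appendix
\section{Appendix}

We state the results on the Drinfel'd generators $E_{\ep,k},F_{\ep,k},H_{\ep,l},K_\ep^{\pm1}$ ($1\le\ep<n$) that were used above. Here $E_{\ep,0}=E_\ep$ and $F_{\ep,0}=F_\ep$.

\subsection{Drinfel'd generators on the wedge product}

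By \cite[Theorem 3.3]{VV1}, on the module obtained as in subsection 2.2 from any module over the affine Hecke algebra,
\begin{equation}\label{VV}
H_{\ep,-l}=\kappa_{\ep,l}\,(q^{2l}Q_{\ep,l}-Q_{\ep+1,l})\qquad(l\ne0).
\end{equation}
The constants $\kappa_{\ep,l}$ are non-zero and depend only on $q,n,\ep,l$. The Hecke generators of \cite{VV1} are our $-qT_i^{-1}$. The proof given there uses only the affine algebra and applies to $n=2$ as well.

Since $1+q^{2l}+\dots+q^{2(n-1)l}\ne0$, the operators (\ref{VV}) and $\sum_\ep Q_{\ep,l}=\sum_iy_i^l$ span all the $Q_{\ep,l}$. The $Q_{\ep,0}$ are polynomials in the $K_\ep$, and conversely. Moreover $[H_{\ep,k},E_\ep]$ and $[H_{\ep,k},F_\ep]$ are non-zero multiples of $E_{\ep,k}$ and $F_{\ep,k}$. So $\cU$ is generated by $\cQ$ and the $E_\ep,F_\ep$ with $1\le\ep<n$. It also follows that an eigenvector of $\cQ$ killed by these $E_\ep$ is killed by all $E_{\ep,k}$, that is, it is a highest $\ell$-weight vector.

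\subsection{Tensor products of fundamental modules}

We use three standard facts \cite{CP}. The module generated by a highest $\ell$-weight vector is spanned by monomials in the $F_{\ep,k}$ applied to it. An irreducible finite-dimensional module is determined by the eigenvalues of $K_\ep$ and $H_{\ep,l}$ on this vector. On a tensor product of such vectors, the former eigenvalues multiply and the latter add.

By (\ref{VV}) and (\ref{pi}), the eigenvalue of $H_{\ep,-l}$ on $\sigma_h$ is $\kappa_{\ep,l}\,q^{2l}\sum_{\ep(g)=\ep}\ga_h(g)\zeta(g)^l$, and that of $K_\ep$ is $q$ to the power $\sum_{\ep(g)=\ep}\ga_h(g)$. Applying (\ref{VV}) to each factor of $W_h$ gives the same eigenvalues on its highest vector.

The Drinfel'd polynomial of $V[x,j]$ has the root $q^{j-2}x^{-1}$ \cite[Lemma 1]{TU}. By \cite{AK,C}, a tensor product of fundamental modules is reducible exactly when it has factors $V[x,j]$ and $V[x',j']$ whose roots have the ratio
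\[
q^{\pm(|j-j'|+2k)},\qquad 1\le k\le\min(j,j',n-j,n-j').
\]
The factor of $W_h$ attached to $g$ has the root $q^{-\ep(g)}\zeta(g)$, and (\ref{link}) multiplies this root by $q^{-i-j}$. A class is determined by its colour and by $\zeta$. So the displayed condition is exactly (\ref{link}), with $k=\min(i,j)$.

\end{document}
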